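\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Spectral curves as tau functions of discrete isomonodromic deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Several discrete Painlev\'e equations are known to be expressible through the characteristic polynomial of a $2\times2$ Lax matrix. We show that the characteristic polynomial obeys a closed equation of its own. For differential, difference and $q$-difference systems of any rank, it solves the Hirota--Miwa equation on the lattice of Schlesinger transformations, up to a constant factor at each lattice point. This extends to elliptic difference systems and to connections on curves of any genus. For nonresonant systems on the projective line with at least five elementary directions we prove the converse. Two very general adjacent spectral curves of genus $g$ extend to exactly $\binom{2g}{g}$ solutions of the bilinear equations with the prescribed base points, and all of these solutions are isomonodromic.
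\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the lattice of discrete isomonodromic deformations of a linear system
\begin{equation}\label{system}
p(x)\,\delta Y(x)=A(x)Y(x).
\end{equation}
Here $A$ is a rational $m\times m$ matrix, $p$ is a nonzero polynomial, and $\delta$ is one of three operators, each with an associated shift $\sigma$:
\begin{align*}
\delta f&=\frac{\mathrm{d}f}{\mathrm{d}x}, & \sigma x&=x,\\
\delta f&=\frac{f(x+h)-f(x)}{h}, & \sigma x&=x+h,\\
\delta f&=\frac{f(qx)-f(x)}{(q-1)x}, & \sigma x&=qx.
\end{align*}
We take $h\neq0$, and $q$ nonzero and not a root of unity. We write $u=\sigma x-x$ and $f^\sigma=f\circ\sigma$. A system $Y^\sigma=\mathcal{A}Y$ is the case $p=u$, $A=\mathcal{A}-I$.

The deformations are rational gauge transformations that shift local exponents \cite{JM} or move the singular points of a difference system \cite{JS,Borodin}. In rank two they give discrete Painlev\'e equations and discrete Garnier systems \cite{ORGarnier}. With $M$ elementary directions $e_1,\dots,e_M$, they produce matrices $A_n$ indexed by
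\[
\Z^M_0=\{n\in\Z^M:|n|=0\},\qquad |n|=n_1+\dots+n_M.
\]
The spectral curve $S_n$ is defined by $\Gamma_n(\lambda,x)=\det(\lambda-A_n(x))$.

Ormerod \cite{Ormerod} found that certain of these deformations can be read off from $\Gamma$. One writes $\Gamma$, at intermediate parameter values, as a function of the two Painlev\'e variables, and changes each variable in turn without changing $\Gamma$. He verified this example by example, for matrices of rank two with curves of genus one. He also asked whether deformations described in this way are integrable in the sense of Frobenius.

The geometry behind his observation is addition on a moving cubic \cite{KMNOY}. Okounkov and Rains \cite[Theorem 2]{OkR} obtained an addition law on moving plane curves of any degree, for sheaves on the elliptic noncommutative plane. Nagao and Yamada \cite{NY} identified the autonomous $q$-Garnier system with a hyperelliptic version of the QRT map. In these descriptions the unknown is a divisor, and the curve is auxiliary. In a separate line of work, the isomonodromic tau function is known to satisfy Hirota's bilinear identities \cite{JM,ABtau}.

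Our contribution is an equation for the curves alone. For $|n|=-2$ and distinct $i,j,k,l$, we consider the \emph{octahedron equation}
\begin{equation}\label{octa}
c_1\Gamma_{n+e_i+e_j}\Gamma_{n+e_k+e_l}+c_2\Gamma_{n+e_i+e_k}\Gamma_{n+e_j+e_l}+c_3\Gamma_{n+e_i+e_l}\Gamma_{n+e_j+e_k}=0.
\end{equation}
The $c$'s are nonzero constants that may depend on the octahedron, but not on $\lambda$ or $x$. They are not prescribed: the equation asserts a linear dependence over $\C$ among three products of polynomials. We prove the following.
\begin{enumerate}
\item The characteristic polynomials satisfy \eqref{octa}, for every rank and every type of singularity. More precisely, $\Gamma_n$ is a ratio of two solutions of the Hirota--Miwa equation (Theorem \ref{hirota}).
\item For nonresonant systems with $M\geq5$, every solution of \eqref{octa} with the correct base points and very general initial values is isomonodromic. The initial values depend on $2g$ free constants, where $g$ is the genus of the spectral curve, and each choice has exactly $\binom{2g}{g}$ extensions (Theorem \ref{converse}).
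\end{enumerate}
Thus \eqref{octa} is an overdetermined but consistent system which characterizes the deformation, and which involves no Lax matrix, eigenvector or Painlev\'e variable. This gives a precise answer to Ormerod's question. To our knowledge neither statement has appeared before, even in genus one.

On the way we identify the intermediate curve for an elementary step in every rank and genus (Theorem \ref{jacobian}). That statement is the counterpart for \eqref{system} of the theorem of Okounkov and Rains, and it rests on the same mechanism.

In \S2 we prove the bilinear equation. In \S3 we determine how neighbouring spectral curves intersect and prove the converse. In \S4 we return to the examples of \cite{Ormerod}.

\section{Spectral curves and tau functions}

We describe gauge transformations by modifications of vector bundles, following Arinkin and Borodin \cite{ABtau}. The constants $\tau_n$ below are their determinants. The additional step is to border the same determinant with the operator that defines the spectral curve.

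\subsection{Lattices of Schlesinger transformations}

A \emph{lattice of modifications} is a family of rank $m$ bundles $E_n$ on $\mathbb{P}_1$, indexed by $n\in\Z^M$ and contained in the constant sheaf $\C(x)^m$, with the following properties. First, $E_0=\cO^m$. Second, $E_n$ has colength one in $E_{n+e_i}$. Third,
\begin{equation}\label{axiom}
E_n\cap E_{n'}=E_{\min(n,n')},
\end{equation}
where the minimum is taken componentwise. The lattices attached to the usual deformations are recalled in \S\ref{nonres}.

By \eqref{axiom}, inclusion identifies $E_{n+e_i}/E_n$ with $E_{n+e_i+e_j}/E_{n+e_j}$ for $j\neq i$. Hence the support of this quotient depends only on $i$ and $n_i$.

Suppose that $|n|=0$ and that $E_n$ is trivial. Let the columns of $F_n(x)$ be a basis of $H^0(E_n)$. The substitution $Y=F_nY_n$ replaces $A$ in \eqref{system} by
\[
A_n=(F_n^\sigma)^{-1}(AF_n-p\,\delta F_n).
\]
A change of basis conjugates $A_n$ by a constant matrix, so $\Gamma_n$ is well defined. Put
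\[
s=p+u\lambda,\qquad L=\lambda-A+s\,\delta.
\]
Since $F^\sigma=F+u\,\delta F$, we have
\begin{equation}\label{LF}
LF_n=F_n^\sigma(\lambda-A_n).
\end{equation}

\subsection{The bilinear equation}

\begin{thm}\label{hirota}
Let $(E_n)$ be a lattice of modifications, and let $\cN\subset\Z_0^M$ be a finite set on which $E_n$ is trivial. There are nonzero constants $\tau_n$, $n\in\cN$, such that both $T_n=\tau_n$ and $T_n=\tau_n\Gamma_n(\lambda,x)$ satisfy
\begin{equation}\label{HM}
T_{n+e_i+e_j}T_{n+e_k+e_l}-T_{n+e_i+e_k}T_{n+e_j+e_l}+T_{n+e_i+e_l}T_{n+e_j+e_k}=0
\end{equation}
whenever $i<j<k<l$ and the six points belong to $\cN$. In particular \eqref{octa} holds.
\end{thm}

\begin{proof}
Choose $\nu\in\Z^M$ with $\nu\geq n$ for all $n\in\cN$, and let $U=H^0(E_\nu)$. The bundle $E_\nu$ contains a trivial bundle of the same rank. So $H^1(E_\nu)=0$ and $\dim U=m+|\nu|$.

For $r\geq1$, choose a linear form on $H^0(E_\nu/E_{\nu-re_i})$ which is nonzero on the line $H^0(E_{\nu-(r-1)e_i}/E_{\nu-re_i})$. Let $\ell_{i,r}$ be its pullback to $U$. The common kernel of $\ell_{i,1},\dots,\ell_{i,r}$ is $H^0(E_{\nu-re_i})$. For $n\in\cN$, it follows from \eqref{axiom} that the $|\nu|$ forms
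\begin{equation}\label{forms}
\ell_{i,r},\qquad 1\leq i\leq M,\quad 1\leq r\leq\nu_i-n_i,
\end{equation}
have common kernel $H^0(E_n)$. This kernel has dimension $m$, so the forms are independent.

Let $\mathbb{F}$ be a field containing $\C$, and let $\varphi:U\to\mathbb{F}^m$ be $\C$-linear. Fix a basis of $U$. Let $[\varphi]_n$ be the determinant whose rows are the $m$ components of $\varphi$, followed by the forms \eqref{forms} in lexicographic order. Choose $x_0$ where all $E_n$, $n\in\cN$, agree with $E_0$, and normalize $F_n(x_0)=I$. In a basis of $U$ that begins with the columns of $F_n$, the matrix is block triangular. Therefore
\begin{equation}\label{border}
[\varphi]_n=\tau_n\det\varphi(F_n),
\end{equation}
where $\tau_n\in\C^*$ does not depend on $\varphi$.

The six determinants $[\varphi]$ on an octahedron have all but two rows in common. The remaining two are taken from four forms, one for each of $i,j,k,l$. Moving them to the bottom multiplies each of the three products in \eqref{HM} by the same sign. Hence \eqref{HM} for $T_n=[\varphi]_n$ is the three-term Pl\"ucker relation.

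Taking $\varphi$ to be evaluation at $x_0$ gives $T_n=\tau_n$. Taking $\varphi=L$ and using \eqref{LF} gives $T_n=\tau_n\Gamma_n\det F_n^\sigma$.

It remains to remove the last factor. The divisor of $\det F_n$ is a sum over $i$ of divisors depending only on $i$ and $n_i$. So the three products such as $\det F_{n+e_i+e_j}\det F_{n+e_k+e_l}$ have the same divisor. They all equal $1$ at $x_0$, so they coincide and cancel from the relation.
\end{proof}

\subsection{Elliptic difference systems and curves of higher genus}

The proof uses only the $\C$-linearity of $L$, and this allows two extensions.

First, let $\sigma$ be an automorphism of a curve $\Sigma$ with a nonconstant map $\pi:\Sigma\to\mathbb{P}_1$. Consider $Y(\sigma z)=\mathcal{A}(z)Y(z)$, and its gauge transforms
\[
\mathcal{A}_n(z)=F_n(\pi\sigma z)^{-1}\mathcal{A}(z)F_n(\pi z).
\]
Taking $\varphi(f)=\lambda f(\pi\sigma z)-\mathcal{A}(z)f(\pi z)$ proves Theorem \ref{hirota} for $\det(\lambda-\mathcal{A}_n(z))$. When $\Sigma$ is elliptic and $\pi$ has degree two, these are, up to scalar factors, the gauge transformations of symmetric elliptic difference systems \cite{Rains,ORell}.

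Second, let $\Sigma$ be any compact Riemann surface. Let $E_0$ be a rank $m$ bundle with $\chi(E_0)=0$ and a meromorphic connection. Define a lattice of modifications of $E_0$ as before, and let $\cN\subset\Z_0^M$ be a finite set on which $H^0(E_n)=0$.

Take a point $x$ away from the poles and the modifications, a coordinate $\zeta$ centred there, and a flat frame. A global section of $E_n(x)$ has an expansion $r_{-1}\zeta^{-1}+r_0+O(\zeta)$, and $r_{-1}$ identifies $H^0(E_n(x))$ with $\C^m$. Define the matrix $\Phi_n(x)$ by $r_0=-\Phi_nr_{-1}$. This is the Lax matrix obtained from the Szeg\H{o} kernel, as in \cite{BZB}. For the bundles $E_n(-\infty)$ on $\mathbb{P}_1$, with the affine coordinate, it is $A_n/p$.

\begin{prop}
Theorem \ref{hirota} holds for $\det(\lambda-\Phi_n(x))$, with $\tau_n$ independent of $\lambda$ and $x$.
\end{prop}

\begin{proof}
Repeat the construction with $U=H^0(E_\nu(x))$, using the same forms on the quotients $E_\nu/E_{\nu-re_i}$. Then
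\[
[\lambda r_{-1}+r_0]_n=[r_{-1}]_n\det(\lambda-\Phi_n),
\]
and both brackets satisfy \eqref{HM}. The map $r_{-1}$ is onto, with kernel $H^0(E_\nu)$. So, up to a nonzero factor independent of $n$, the bracket $[r_{-1}]_n$ is the determinant $\tau_n$ of the forms \eqref{forms} on $H^0(E_\nu)$. This determinant does not involve $x$, and it is nonzero because $H^0(E_n)=0$.
\end{proof}

\section{Spectral curves and the discrete evolution}

Theorem \ref{hirota} holds for any lattice of modifications. What distinguishes the isomonodromic lattices is that the curves $S_n$ stay in linear systems with known base points. We show that this condition, together with \eqref{octa}, characterizes the deformation.

\subsection{Nonresonant linear problems}\label{nonres}

From now on $m\geq2$, the matrix $A$ is polynomial of degree at most $N$, and $\deg p\leq N+2$. We assume that
\[
g=\tfrac12(m-1)(mN-2)\geq1.
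\]
We regard $u$, $p$ and $A$ as binary forms of degrees $2$, $N+2$ and $N$. The point $\infty$ then needs no separate treatment. Indeed, in the coordinate $\zeta=1/x$ the system keeps its shape, with $\delta$ the derivative or divided difference in $\zeta$, and with $A$ and $p$ replaced by $\zeta^NA$ and $-\zeta^{N+1}\sigma(\zeta)p$.

Let $\omega=\gcd(p,u)$, so that $\omega=p$ in the differential case. There are two kinds of elementary direction. We call $A$ \emph{nonresonant} if it satisfies the assumptions made in describing them.

\emph{First kind.} Let $a$ be a zero of $\omega$, with local coordinate $\zeta=x-a$ or $1/x$. Write $\sigma\zeta=\rho\zeta+O(\zeta^2)$ and $p=p_1\zeta+O(\zeta^2)$. We assume that the eigenvalues $\mu_i$ of $A(a)$ lie on $m$ distinct orbits of $\mu\mapsto\rho\mu+p_1$. Then there is a formal series $G=G_0(I+G_1\zeta+\cdots)$, with $G_0$ invertible, such that
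\begin{equation}\label{formal}
AG-p\,\delta G=G^\sigma\theta,\qquad \theta=\diag(\theta_i(\zeta)),\quad \theta_i(0)=\mu_i.
\end{equation}
This is solved order by order, since the off-diagonal entry $(G_k)_{ji}$ first occurs with the nonzero coefficient $\mu_j-\rho^k\mu_i-(1+\rho+\dots+\rho^{k-1})p_1$. The series is unique up to a diagonal factor on the right.

Each eigenvalue gives a direction $i$. We put $a_i=a$ and $P_i=(a_i,\mu_i)$. At $a$, the bundle $E_n$ is formally spanned by the columns of $G\diag(\zeta^{-n_i})$.

\emph{Second kind.} In the difference cases, we assume that the form $\det((p+uA)/\omega)$ has simple zeros, on distinct $\sigma$-orbits, none of them fixed by $\sigma$. Each zero $a_i$ gives a direction $i$, and we put $P_i=(a_i,-p(a_i)/u(a_i))$.

Along the orbit of $a_i$, we define $E_n$ by two conditions. It agrees with $E_0$ at all but finitely many points, and $p+uA$ maps its stalk at $y$ onto its stalk at $\sigma y$ for every $y\neq\sigma^{-n_i}a_i$ in the orbit.

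These definitions give a lattice of modifications, and the $A_n$ are the deformations of \cite{JM,JS,Borodin}. Let $v_i$ and $w_i$ be the right and left eigenvectors of $A(a_i)$ at $P_i$. For both kinds of direction, $E_{e_i}$ is obtained by allowing a simple pole at $a_i$ in the direction $v_i$. The bundle $E_{-e_i}$ consists of the sections whose value at $\sigma a_i$ is annihilated by $w_i$.

The \emph{parameters} of $A$ are the $\theta_i$ modulo $\omega$ for the first kind, and the $a_i$ for the second kind. Let $X$ be the total space of $\cO(N)$, with coordinates $(x,\lambda)$ and projection $\pi$. We use the same symbol $\cO(k)$ for the pullback of this bundle to $X$. The section $s$ of $\cO(N+2)$ defines an anticanonical curve $Z\subset X$, which meets the spectral curve at the points $P_i$. Let $\cP$ be the set of sections of $\cO(mN)$ with leading term $\lambda^m$, and put
\[
\cK=H^0(X,\cO((m-1)N-2)),\qquad \dim\cK=\sum_{k=1}^{m-1}(kN-1)=g.
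\]

\begin{lem}\label{params}
If $E_n$ is trivial, then $A_n$ is nonresonant of degree at most $N$. Its parameters are
\begin{equation}\label{shift}
\theta_i-(p+u\theta_i)\frac{\delta(\zeta^{-n_i})}{(\sigma\zeta)^{-n_i}}\pmod\omega,\qquad\text{and}\qquad \sigma^{-n_i}a_i.
\end{equation}
The parameters of $A$ depend only on $\Gamma$, and the elements of $\cP$ with the same parameters form the affine space $\Gamma+s\cK$.
\end{lem}

\begin{proof}
At a zero of $\omega$, the series $F_n^{-1}G\diag(\zeta^{-n_i})$ is invertible and takes $A_n$ to the diagonal form in \eqref{shift}. This form is regular because $p$ and $u$ vanish there. Its eigenvalues are obtained by applying $\mu\mapsto\rho\mu+p_1$ to $\mu_i$ a total of $n_i$ times.

At any other fixed point of $\sigma$, the matrix $F_n$ is regular and invertible. At the remaining points we use $p+uA_n=(F_n^\sigma)^{-1}(p+uA)F_n$, which by construction is regular and has the stated zeros of the determinant. The nonresonance conditions are invariant under these shifts.

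By \eqref{formal},
\[
A=G\theta G^{-1}+\delta G\,(p+u\theta)G^{-1},
\]
so the $\theta_i$ are the roots of $\Gamma$ modulo $\omega$. Write $s=\omega(p'+u'\lambda)$. In the difference cases, the resultant of $\Gamma$ and $p'+u'\lambda$ is $\det(p'+u'A)$, up to sign. Hence the parameters depend only on $\Gamma$, and adding an element of $s\cK$ does not change them.

Conversely, let $\Gamma'\in\cP$ have the same parameters as $\Gamma$. Then $\omega$ divides $\Gamma-\Gamma'$. In the difference cases the two resultants have the same zeros. They also have the same nonzero value at a fixed point $a$ of $\sigma$. That value is $p'(a)^m$ if $u'(a)=0$, and otherwise it is determined by $\Gamma$ modulo $\omega$. So the resultants are equal, and $p'+u'\lambda$ also divides $\Gamma-\Gamma'$. In all cases $(\Gamma-\Gamma')/s\in\cK$.
\end{proof}

We fix nonresonant parameters, and write $\cP_n$ for the set of elements of $\cP$ with the parameters \eqref{shift}. The $g$ coordinates on this affine space are the accessory parameters.

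\subsection{Spectral divisors}

The space $\cK$ has no base points, since $(m-1)N\geq2$. By nonresonance, every member of $\cP_n$ is smooth at its points on $Z$. Bertini's theorem then shows that a general member $S$ is smooth. It is connected and of genus $g$, because $\pi_*\cO_S=\bigoplus_{k=0}^{m-1}\cO(-kN)$.

By adjunction, restriction identifies $\cK$ with $H^0(K_S)$. This gives an interpolation property that we use repeatedly.

\smallskip
\noindent(I) \emph{Let $D$ consist of $g$ distinct points of $X\setminus Z$ which form a nonspecial divisor on a smooth spectral curve. Then evaluation of $s\cK$ on $D$ is bijective. Hence each nonempty $\cP_n$ has exactly one member passing through $D$.}
\smallskip

We also use Beauville's theorem \cite[Th\'eor\`eme 1.4]{Beauville}. If $\Gamma\in\cP$ defines a smooth curve $S$, then the rule $\cL(1)=\operatorname{coker}(\lambda-A)$ gives a bijection between two sets. One is the set of conjugacy classes of matrices of degree at most $N$ with characteristic polynomial $\Gamma$. The other is the set of line bundles $\cL$ on $S$ of degree $g-1$ with $h^0(\cL)=0$. The pairs $(\Gamma,\cL)$ with $\Gamma\in\cP_n$ form an irreducible variety $\cM_n$ of dimension $2g$.

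A constant vector $v$ gives a section of $\cL(1)$. This section vanishes where the left eigenvector of $A$ annihilates $v$. If $P_i=(a_i,\lambda_i)$, then $(\lambda-\lambda_i)v_i\equiv0$ modulo $x-a_i$ in the cokernel. So the divisor of $v_i$ has the form
\[
\pi^*a_i-P_i+D_i,
\]
with $D_i$ effective of degree $g$. Its points are the spectral Darboux coordinates of \cite{AHH,Sklyanin}. In the same way, $w_j$ gives a section of the cokernel of the transpose, with divisor $\pi^*a_j-P_j+D_j^*$.

Since $S$ is smooth, the adjugate $\adj(\lambda-A)$ has rank one at every point of $S$. It therefore identifies the tensor product of the two cokernels with $\cO((m-1)N)|_S=K_S(2)$. It follows that
\begin{gather}
\operatorname{div}\bigl(w_j\adj(\lambda-A)v_i\bigr)=\pi^*a_i+\pi^*a_j-P_i-P_j+D_i+D_j^*,\label{adj}\\
D_i\sim\cL+P_i,\qquad D_j^*\sim K_S-\cL+P_j.\label{classes}
\end{gather}
As $h^0(\cL)=h^1(\cL)=0$, all these divisors are nonspecial. Each is the only effective divisor in its class.

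\begin{lem}\label{general}
For general $A\in\cM_n$, the $2M$ divisors $D_i$, $D_j^*$ are reduced and pairwise disjoint, and they avoid $Z$ and any given finite set of fibres. Each map $A\mapsto D_i(A)$ is birational from $\cM_n$ to $\Sym^gX$.
\end{lem}

\begin{proof}
Fix $S$. By \eqref{classes} and Jacobi inversion, each divisor is a general point of $\Sym^gS$ when $\cL$ is general. So it is reduced and avoids any given finite set.

Let $\Theta\subset\operatorname{Pic}^{g-1}(S)$ be the theta divisor. A point $Q$ lies in $D_i$ if and only if $\cL+P_i-Q\in\Theta$. By Serre duality, it lies in $D_j^*$ if and only if $\cL+Q-P_j\in\Theta$. So if $Q$ lies in two of the divisors, then $\cL$ lies in two translates of $\Theta$.

The divisor $\Theta$ is irreducible and is not invariant under any nonzero translation. The two translates are therefore distinct, except when $2Q\sim P_i+P_j$, which happens for finitely many $Q$. As $Q$ varies, the excluded $\cL$ thus form a set of dimension at most $g-1$.

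Finally, a general $D_i$ determines $\Gamma$ by (I), and then $\cL$ by \eqref{classes}. So $A\mapsto D_i$ is generically injective, and both varieties have dimension $2g$.
\end{proof}

\subsection{Neighbouring spectral curves}

\begin{prop}\label{step}
Let $i\neq j$, and let $A\in\cM_0$ be general. Then $E_{e_i-e_j}$ is trivial, and the spectral curve $\hat S$ of $\hat A=A_{e_i-e_j}$ is smooth. As divisors on $S$,
\begin{equation}\label{meet}
\hat S\cdot S=(Z\cdot S-P_i-P_j)+D_i+D_j^*.
\end{equation}
Moreover $D_j(\hat A)=D_i(A)$, and $A\mapsto\hat A$ is birational from $\cM_0$ to $\cM_{e_i-e_j}$.
\end{prop}

\begin{proof}
Write $v=v_i$ and $w=w_j$, and read $x-\infty$ as $1$. Choose a general point $x_0$, and put $f=(x-x_0)/(x-a_i)$. Then $H^0(E_{e_i})=\C^m\oplus\C fv$. The subspace $H^0(E_{e_i-e_j})$ is the kernel of a form $\ell$ that restricts to $w$ on $\C^m$. Put $\gamma=\ell(fv)$.

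We first show that $\gamma\neq0$, using $P_j\notin D_i$. If $a_i\neq a_j$, then $\gamma=f(\sigma a_j)\,wv$, and $wv=0$ would put $P_j$ in $D_i$.

If $a_i=a_j$, then both directions are of the first kind. Here $\gamma$ is a nonzero multiple of $(G_1)_{ji}$, and hence, by \eqref{formal}, of $wA'v$, where $A'$ is the $\zeta$-derivative at $a_i$. Let $\xi(\zeta)$ be the left eigenvector near $P_j$, with $\xi(0)=w$ and eigenvalue $\mu(\zeta)$. Then
\[
(\mu(\zeta)-\mu_i)\,\xi v=\xi(A-\mu_i)v=\zeta\,wA'v+O(\zeta^2).
\]
So $\gamma=0$ would again put $P_j$ in $D_i$.

The columns of $F=I-\gamma^{-1}fvw$ are sections of the degree zero bundle $E_{e_i-e_j}$, and they are independent at $x_0$. Hence they trivialize it, and $\det F$ is a constant multiple of $(x-\sigma a_j)/(x-a_i)$. By \eqref{LF},
\begin{equation}\label{rankone}
F^\sigma(\lambda-\hat A)=(\lambda-A)F-\gamma^{-1}s\,(\delta f)\,vw.
\end{equation}
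Taking determinants and using $wF=(\det F)w$ gives
\[
\det F^\sigma\;\hat\Gamma=\det F\;\Gamma-\gamma^{-1}s\,(\delta f)\,w\adj(\lambda-A)v.
\]
The ratio $\delta f/\det F^\sigma$ is a nonzero constant divided by $(x-a_i)(x-a_j)$. So, on $S$,
\[
(x-a_i)(x-a_j)\hat\Gamma=\mathrm{const}\cdot s\,w\adj(\lambda-A)v
\]
as sections of $\cO(mN+2)$. Together with \eqref{adj}, this proves \eqref{meet}.

By (I), $\hat S$ is the unique member of $\cP_{e_i-e_j}$ through $D_i(A)$. This divisor is a general point of $\Sym^gX$. Lemma \ref{general}, applied to $\cM_{e_i-e_j}$, now shows that $\hat S$ is smooth.

Consider the lattice of $\hat A$, which is the original lattice written in the frame $F$. Its modification in the direction $e_j$ is $E_{e_i}$. The sections of this bundle that vanish at $x_0$ are spanned by $F^{-1}fv$, which is a scalar function times $v$. So $v$ is the vector $v_j$ for $\hat A$.

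At a point of $D_i(A)$, the left eigenvector $\xi$ of $A$ satisfies $\xi v=0$, so $\xi F^\sigma=\xi$. Then \eqref{rankone} gives $\xi(\lambda-\hat A)=0$. Thus the $g$ distinct points of $D_i(A)$ belong to $D_j(\hat A)$, and the two divisors are equal. Birationality follows from Lemma \ref{general}.
\end{proof}

We say \emph{very general} to mean outside a countable union of proper subvarieties. By induction on $n$, a very general $A\in\cM_0$ has all $E_n$ trivial and all $S_n$ smooth. The conclusions of Lemma \ref{general} and Proposition \ref{step} then hold at every $n\in\Z_0^M$.

\begin{thm}\label{jacobian}
Let $A$ be very general. Fix a direction $r$, and use $D(n)=D_r(A_n)$ as coordinates. Put $n'=n+e_i-e_j$ and $\tilde n=n+e_r-e_j$. Then $S_{\tilde n}$ is the unique member of $\cP_{\tilde n}$ through $D(n)$, and $D(n')$ is the unique effective divisor on this curve with
\begin{equation}\label{addition}
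D(n')+P_j\sim D(n)+P_i.
\end{equation}
Here $P_i$ and $P_j$ are the marked points of $S_{\tilde n}$. The birational maps of $\Sym^gX$ defined by this rule, together with the shifts \eqref{shift}, generate an action of $\Z_0^M$.
\end{thm}

\begin{proof}
By Proposition \ref{step}, $D_k(A_n)$ depends only on $n+e_k$. Hence $D(n)=D_j(A_{\tilde n})$ and $D(n')=D_i(A_{\tilde n})$. Now apply (I) and \eqref{classes}. The maps define an action because $A_n$ depends only on $n$, and not on a path to $n$.
\end{proof}

The intermediate curve is therefore the spectral curve of another Lax matrix in the same lattice. For any $k$, the translation \eqref{addition} factors on this curve as
\[
D(n)\mapsto D_k^*\mapsto D(n'),
\]
where each arrow is an involution of the form $D\mapsto K_S+P+P'-D$. These two involutions play the part of the two switches in \cite{Ormerod}.

\subsection{The converse}

By a \emph{solution} we mean a family $\Gamma_n\in\cP_n$, $n\in\Z_0^M$, that satisfies \eqref{octa} on every octahedron.

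\begin{thm}\label{converse}
Fix nonresonant parameters with $M\geq5$. If $m=2$, number the directions so that $a_1\neq a_2$. Let $(\Gamma_0,\Gamma_{e_1-e_2})$ be a very general point of $\cP_0\times\cP_{e_1-e_2}$.

Then the two curves meet outside $Z$ in a set $W$ of $2g$ points, and there are exactly $\binom{2g}{g}$ solutions with these initial values. Each solution is the family of characteristic polynomials of the discrete isomonodromic deformations of a matrix $A$, unique up to constant conjugation. The solutions correspond bijectively to the subsets $D\subset W$ of size $g$, by $D=D_1(A)$.
\end{thm}

\begin{proof}
\emph{Existence.} Fix a smooth $S=S_0$. Apply \eqref{meet} to one matrix with this spectral curve, and then add elements of $s\cK$. This shows that, as $\Gamma_{e_1-e_2}$ varies, the divisor
\[
W=S_{e_1-e_2}\cdot S-(Z\cdot S-P_1-P_2)
\]
runs over the complement of a hyperplane in $|K_S+P_1+P_2|$. This system has degree $2g$, dimension $g$ and no base points. So a general $W$ consists of $2g$ distinct points outside $Z$.

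We claim that every subset $D\subset W$ of size $g$ is nonspecial. This is clear for $g=1$, so let $g\geq2$. Then $h^0(P_1+P_2)=1$. For $m=2$ this holds because $a_1\neq a_2$. For $m\geq3$ it holds because $\cK$ contains $1$, $x$ and $\lambda$, so that $S$ is not hyperelliptic.

By Riemann--Roch, $|K_S+P_1+P_2|$ therefore maps $S$ birationally onto a nondegenerate curve in $\mathbb{P}_g$. The general position theorem \cite[Chapter III, \S1]{ACGH} states that any $g$ points of a general hyperplane section of such a curve are linearly independent. So $W$ is the only member of the system containing $D$. A canonical divisor containing $D$ would give a second member, one containing $P_1$. This proves the claim.

Interpolation defines a morphism from an open subset of $\Sym^gX$ to $\cP_0\times\cP_{e_1-e_2}$. By the claim and (I), every $D\subset W$ lies in this open subset and maps to the given pair. The image of a proper subvariety has dimension less than $2g$. Hence, for a very general pair, every $D$ equals $D_1(A^D)$ for a very general matrix $A^D\in\cM_0$.

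By Theorem \ref{hirota}, the characteristic polynomials $\Gamma_n^D$ of the deformations of $A^D$ form a solution. By (I) and \eqref{meet}, this solution has the given initial values, and
\[
W=D+D_2^*(A^D).
\]

\emph{The first triangle.} When a lattice point $n$ is fixed, write $(i,j)$ for its neighbour $n+e_i-e_j$. For distinct $i,j,k,l$, equation \eqref{octa} reads
\begin{equation}\label{local}
c_1\Gamma_n\Gamma_{n+e_i+e_l-e_j-e_k}+c_2\Gamma_{(i,j)}\Gamma_{(l,k)}+c_3\Gamma_{(i,k)}\Gamma_{(l,j)}=0.
\end{equation}
Let $(\Gamma'_n)$ be any solution with the given initial values, and take $n=0$. By \eqref{local}, the product $\Gamma'_{(1,3)}\Gamma'_{(4,2)}$ vanishes on $W$.

Suppose that $\Gamma'_{(1,3)}$ vanishes on a subset $D\subset W$ of size $g$. By (I) it equals $\Gamma^D_{(1,3)}$. Its zeros on $S\setminus Z$ are then $D+D_3^*(A^D)$, so by Lemma \ref{general} it vanishes at no other point of $W$.

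Similarly, suppose that $\Gamma'_{(4,2)}$ vanishes on $W-D$ for some $D$ of size $g$. Then it equals $\Gamma^D_{(4,2)}$, and it vanishes nowhere on $D$.

Each factor thus vanishes on at most $g$ points of $W$, and hence on exactly $g$. So there is a unique $D$ such that $\Gamma'$ agrees with $\Gamma^D$ at $0$, $(1,2)$ and $(1,3)$. The same argument shows that different subsets give different solutions.

\emph{Propagation.} Call a lattice point \emph{good} if $\Gamma'=\Gamma^D$ there. Let $n$ be good, and take the divisors $D_i$, $D_j^*$ of $A^D_n$. Two rules hold for distinct $i,j,k,l$.
\begin{enumerate}
\item[(a)] If $(i,j)$ and $(i,k)$ are good, then so is $(l,j)$.
\item[(b)] If $(i,j)$ and $(l,j)$ are good, then so is $(i,k)$.
\end{enumerate}
For (a), evaluate \eqref{local} on $D_j^*$. There $\Gamma'_n$ and $\Gamma'_{(i,j)}$ vanish, while $\Gamma'_{(i,k)}$ does not, by \eqref{meet} and Lemma \ref{general}. So $\Gamma'_{(l,j)}$ vanishes on $D_j^*$, and by (I) it equals $\Gamma^D_{(l,j)}$. For (b), evaluate on $D_i$ instead.

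Suppose that $(i,j)$ and $(i,k)$ are good, and let $k'\notin\{i,j,k\}$. Since $M\geq5$, we can choose $l\notin\{i,j,k,k'\}$. Rule (a) gives $(l,j)$, and then (b) gives $(i,k')$. So all neighbours with first index $i$ are good. For any other first index, rule (a) now supplies two good neighbours, and the same argument applies. Hence every neighbour of $n$ is good.

The point $n+e_a-e_b$ has $n$ and $n+e_a-e_c$ as its own neighbours $(b,a)$ and $(b,c)$. The argument therefore repeats at that point. Since the lattice is connected, $\Gamma'=\Gamma^D$ everywhere.

Finally, let $A$ be any matrix whose deformations have the characteristic polynomials $\Gamma^D_n$. The derivation of \eqref{meet} uses only the smoothness of $S$ and the triviality of the modified bundle. It gives $D_1(A)\leq W$ and $D_1(A)\subset S_{e_1-e_3}$, so $D_1(A)=D$. By \eqref{classes} and Beauville's theorem, $A$ is conjugate to $A^D$.
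\end{proof}

The proof is constructive. Once $D$ is chosen, each further curve is found by intersecting curves already known and solving $g$ linear equations.

\section{Examples}

All four linear problems of \cite{Ormerod} have $m=N=2$ and $g=1$. The discrete Garnier systems with polynomial Lax matrices are obtained by increasing $N$.

\subsection{The second Painlev\'e equation}

Here $p=1$ and
\[
A=\begin{pmatrix}x^2+\frac t2-z&\kappa(x-y)\\[2pt] \frac2\kappa(zx+yz+\theta)&-x^2-\frac t2+z\end{pmatrix}.
\]
There are two directions, both at $\infty$, with $v_1=(1,0)^T$ and $v_2=(0,1)^T$. By \eqref{shift}, the step $e_1-e_2$ sends $\theta$ to $\theta-1$. The off-diagonal entries of $A$ give
\[
D_2=\bigl(y,\;y^2+\tfrac t2-z\bigr),\qquad D_1=\bigl(x_1,\;z-x_1^2-\tfrac t2\bigr),\quad x_1=-y-\frac\theta z.
\]
The identity $D_2(\hat A)=D_1(A)$ of Proposition \ref{step} becomes
\[
\hat y+y=-\frac\theta z,\qquad \hat z+z=2\hat y^2+t.
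\]
These are the equations obtained in \cite[\S3.1]{Ormerod}.

\subsection{The sixth Painlev\'e equation and its difference analogue}

The Fuchsian system has $p=x(x-1)(x-t)$, with two directions over each of $0,1,t,\infty$.

The difference system of \cite{AB06} is $Y(x+h)=\mathcal{A}Y$ with $\mathcal{A}=x^3I+O(x^2)$. A scalar gauge transformation puts it in the form \eqref{system}, with $p=x^3$ and $A=(\mathcal{A}-x^3I)/h$. It has two directions of the first kind and six of the second.

In both cases $M=8$, so Theorem \ref{converse} applies. Very general values of the accessory parameter at two suitable adjacent points extend to exactly two solutions of \eqref{octa}.

\subsection{The $q$-analogue of the sixth Painlev\'e equation}

The system $Y(qx)=\mathcal{A}Y$ of Jimbo and Sakai \cite{JS} also has $M=8$, and its usual time step is a product of two elementary steps. Its characteristic polynomial is
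\[
\det(\lambda-\mathcal{A})=\lambda^2-\bigl((\kappa_1+\kappa_2)x^2+Hx+\theta_1+\theta_2\bigr)\lambda+\kappa_1\kappa_2\prod_{i=1}^4(x-a_i).
\]
This differs from $\Gamma$ by a shift of $\lambda$, which does not affect \eqref{octa}.

Consider an octahedron in the four directions of the second kind. For $\{i,j,k,l\}=\{1,2,3,4\}$, the determinant at the vertex $ij$ has zeros $b_i/q,\ b_j/q,\ b_k,\ b_l$. Let $H_{ij}$ be the accessory parameter at that vertex.

\begin{prop}
With $\epsilon=\kappa_1\kappa_2(1-q^{-1})^2$, we have
\[
\det\begin{pmatrix}
1&H_{12}+H_{34}&H_{12}H_{34}+\epsilon(b_1b_2+b_3b_4)\\
1&H_{13}+H_{24}&H_{13}H_{24}+\epsilon(b_1b_3+b_2b_4)\\
1&H_{14}+H_{23}&H_{14}H_{23}+\epsilon(b_1b_4+b_2b_3)
\end{pmatrix}=0.
\]
\end{prop}

\begin{proof}
Compare the coefficients of $\lambda^4$, $x\lambda^3$ and $x^2\lambda^2$ in \eqref{octa}. The second elementary symmetric functions of the zeros at $ij$ and at $kl$ add up to
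\[
(1-q^{-1})^2(b_ib_j+b_kb_l)+2q^{-1}\sum_{r<r'}b_rb_{r'}.
\]
Terms common to the three products drop out, since $c_1+c_2+c_3=0$. Hence $(c_1,c_2,c_3)$ is a left null vector of the matrix.
\end{proof}

For $\epsilon=0$ this is the discrete Schwarzian KP equation \cite{KS}. The accessory parameter therefore satisfies a deformation of that equation.

\section{Discussion}

We have shown that the characteristic polynomial of a Lax matrix is a ratio of tau functions, and that the resulting bilinear equations, with their base points, determine the discrete isomonodromic deformation. By \eqref{meet}, adjacent curves meet in two divisors, each of which is shared by a simplex of curves in the lattice. This is a higher genus analogue of the point and circle configurations attached to the discrete KP equation in \cite{KS}.

The two directions of our result have different scope. Theorem \ref{hirota} needs no assumption on the singularities, and it extends to elliptic difference systems and to base curves of any genus. Theorem \ref{converse} is proved only for nonresonant systems on $\mathbb{P}_1$ with $M\geq5$ and very general initial values. For smaller $M$, Theorem \ref{jacobian} still describes the evolution. We have not proved a converse for elliptic difference systems, for repeated eigenvalues, or for base curves of positive genus.

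\end{document}
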